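\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{criterion}{Criterion}

\newcommand{\q}{\mathbf{q}}

\title[Regular polygons in the curved $n$-body problem]
{The masses of regular polygonal orbits in the curved $n$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Diacu asserts that $n\ge 3$ bodies on a surface of constant
curvature $\kappa\ne 0$ can move homographically as a regular polygon if and
only if their masses are equal. We give a short, elementary proof of this
statement in every case in which it is true, and show that it has one family
of exceptions. If $\kappa>0$ and $n\equiv 0$ or $1\pmod 4$, each hemisphere
contains exactly one parallel along which a regular $n$-gon of unequal masses
can rotate, and we find all such masses. In every other situation the masses
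must be equal. Both signs of the curvature, orbits of fixed and of variable
size, and the equator are all covered by one lemma on the sign of a
trigonometric sum.
\end{abstract}

\maketitle

\section{Introduction}

The curved $n$-body problem concerns point masses that attract each other,
through the cotangent potential, on a sphere or a hyperbolic plane of
curvature $\kappa\ne 0$. This paper asks which masses can move so as to form a
regular polygon at all times.

The problem goes back to Bolyai and Lobachevsky for two bodies. The equations
used here for general $n$ are due to Florin Diacu, Ernesto P\'erez-Chavela,
and Manuele Santoprete, \cite{DPS}, who also recount the history of the
subject. In the Euclidean plane our question has a classical answer:
Lagrange's equilateral triangle admits arbitrary masses, whereas Perko and
Walter, \cite{PW}, and Elmabsout, \cite{El}, showed that the masses must be
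equal when $n\ge 4$. For $\kappa\ne0$, even the equilateral triangle requires
equal masses, \cite{DPS}, \cite{DP}.

The main result of Diacu's paper \cite{Di}, formed by its Theorems 1 and 2,
states that for all $n\ge 3$ and $\kappa\ne 0$ the regular $n$-gon is a
homographic orbit exactly when the masses are equal. In the arXiv version,
necessity is deduced from the claim that a certain circulant matrix is
positive definite. That matrix has zero diagonal, so the claim cannot hold.
The statement itself also needs an amendment: in Section 3 we check directly
that a square with masses $a,b,a,b$ can rotate on the sphere for any $a,b>0$.
The unamended statement therefore has no proof. We prove its sharp form, in
which $r$ denotes the Euclidean circumradius of the polygon.

\begin{quote}
\emph{Equal masses always admit regular polygonal homographic orbits.
Conversely, the masses of such an orbit are equal unless $\kappa>0$,
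$n\equiv 0$ or $1\pmod 4$, and $\kappa r^2$ is identically equal to a certain
number $k_n\in(0,1)$. In that case unequal masses do occur.}
\end{quote}

Two parts of the converse have been proved since \cite{Di} appeared, by
different methods. Pieter Tibboel, \cite{Ti}, treated orbits of non-constant
size through the linear independence of certain functions of $r$, an argument
that needs $r$ to vary. Xiang Yu and Shuqiang Zhu, \cite{YZ}, treated polygons
on the equator by showing that a sequence of eigenvalues is concave and
estimating its ends. For relative equilibria off the equator and general $n$,
we know of no valid earlier proof for either sign of $\kappa$, and of no
earlier mention of the exceptions.

Our proof handles all cases together and uses none of the above results. As in
\cite{PW} and \cite{YZ}, we diagonalize the circulant equations for the
masses. A Fourier mode of the masses can then be present off the equator only
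if two \emph{consecutive} sums, $S_{p-1}$ and $S_p$, vanish. The main
simplification is that, except for the top mode, it is enough to look at even
indices, and for those the sum is positive. We obtain this positivity from an
elementary integral and the standard discrete maximum principle. Second
differences of such sums with respect to $p$ were used before by
Garc\'ia-Azpeitia and Ize, \cite[Appendix]{GI}, whose monotonicity result
corresponds to the case $k=0$ of our lemma, and in \cite{YZ}. Integral
representations of sums over a regular polygon were used in the Euclidean
problem by Bang and Elmabsout, \cite{BE}.

Section 2 recalls the equations of motion. Section 3 defines the orbits and
gives the square of unequal masses. In Section 4 we express the existence of
an orbit in terms of the Fourier coefficients of the masses. Section 5
contains the lemma and both directions of the theorem. Section 6, which is
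needed only for sharpness, shows that all the exceptions occur.

\section{Equations of motion}

We begin by fixing the notation, which follows \cite{Di}. Let $\sigma=\pm1$ be
the sign of $\kappa$, and put
$\mathbf a\odot\mathbf b=a_xb_x+a_yb_y+\sigma a_zb_z$. The bodies, of masses
$m_1,\dots,m_n>0$, lie on the surface $\kappa\,\q\odot\q=1$, with $z>0$ if
$\kappa<0$. Their positions obey the system
\begin{equation}\label{motion}
\ddot\q_l+(\kappa\dot\q_l\odot\dot\q_l)\,\q_l=
\sum_{j\ne l}
\frac{m_j|\kappa|^{3/2}\,[\q_j-(\kappa\q_l\odot\q_j)\q_l]}
{[\sigma-\sigma(\kappa\q_l\odot\q_j)^2]^{3/2}},
\qquad l=1,\dots,n.
\end{equation}
Collisions, and antipodal pairs on the sphere, are singular and are excluded
throughout. Non-singular positions and tangent velocities determine a unique
solution.

\section{Regular homographic orbits}

This section describes the orbits under study and gives the simplest one with
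unequal masses. The definition is that of \cite{Di}, restricted to regular
polygons.

\begin{definition}
A solution of \eqref{motion}, with $n\ge 3$, is a regular homographic orbit if
at each instant the bodies are the vertices of a regular $n$-gon in a plane
orthogonal to the $z$ axis. It is a relative equilibrium if the polygon
rotates without changing size.
\end{definition}

Identify the $xy$ plane with $\mathbb C$, number the bodies in cyclic order,
and read their indices modulo $n$. The orbit then has the form
\begin{equation}\label{form}
\q_l(t)=\big(\zeta^l w(t),\,z(t)\big),\qquad \zeta=e^{2\pi i/n}.
\end{equation}
We write
$$
r=|w|>0,\qquad k=\kappa r^2=1-|\kappa|z^2,\qquad N=\lfloor n/2\rfloor .
$$
Thus $k<0$ in the hyperbolic plane and $0<k\le 1$ on the sphere. The value
$k=1$ corresponds to the equator, $z=0$. It is allowed only for odd $n$, since
otherwise there are antipodal bodies.

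\medskip
\noindent{\it Example}. Take $\kappa=1$, $n=4$, $m_1=m_3=a$, $m_2=m_4=b$, and
$$
w=\sqrt{2/3}\,e^{i\Omega t},\qquad z=1/\sqrt3,
$$
so that the bodies span a face of an inscribed cube. The product
$\q_l\odot\q_j$ is $1/3$ for adjacent bodies and $-1/3$ for opposite ones, so
all denominators in \eqref{motion} equal $(8/9)^{3/2}$. Since
$\q_{l-1}+\q_{l+1}=\q_l+\q_{l+2}$, equation \eqref{motion} reads
$$
\tfrac12\Omega^2\big(\q_{l+2}+\tfrac13\q_l\big)
=(9/8)^{3/2}(a+b)\big(\q_{l+2}+\tfrac13\q_l\big).
$$
Hence $\Omega^2=2(9/8)^{3/2}(a+b)$ gives a relative equilibrium for all
$a,b>0$. For $a\ne b$, this is a counterexample to Theorem 2 of \cite{Di}.

\section{Conditions on the masses}

We now reduce the equations of motion to conditions on the Fourier
coefficients of the masses, defined by
$$
m_l=\sum_{p=0}^{n-1}c_p\,\zeta^{pl}.
$$
Here $c_0$ is the mean mass and $c_{n-p}=\overline{c_p}$, so the masses are
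equal if and only if $c_1=\dots=c_N=0$. From now on, sums over $j$ run from
$1$ to $n-1$. Put
$$
\varphi_j=\frac{\pi j}{n},\qquad s_j=\sin\varphi_j,\qquad
D_p(\varphi)=\frac{\sin(2p+1)\varphi}{\sin\varphi},
$$
and define, for every integer $p$,
\begin{equation}\label{S}
S_p=S_p(k)=\sum_j\frac{D_p(\varphi_j)}{s_j\,(1-ks_j^2)^{3/2}}.
\end{equation}
At the points $\varphi_j$ we have
\begin{equation}\label{sym}
D_{-1}=-D_0\qquad\text{and}\qquad D_{n-1-p}=-D_p,
\end{equation}
and the sums $S_p$ inherit these relations.

\begin{criterion}\label{crit}
A motion of the form \eqref{form} solves \eqref{motion} for the masses
$m_1,\dots,m_n$ if and only if it does so for $n$ masses equal to $c_0$ and,
at every instant,
\begin{equation}\label{cond}
c_p\,(S_p+S_{p-1})=0,\quad (1-k)\,c_p\,(S_p-S_{p-1})=0,\quad 1\le p\le n-1.
\end{equation}
\end{criterion}

\begin{proof}
We have $\kappa\q_l\odot\q_{l+j}=1-2ks_j^2$ and
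$\zeta^j=1-2s_j^2+i\sin2\varphi_j$. So, with $V=|\dot w|^2+\sigma\dot z^2$,
the equation of the $l$th body becomes
\begin{equation}\label{red}
\ddot w+\kappa Vw=\frac{w}{8r^3}\big[iT_l-(1-k)R_l\big],\qquad
\ddot z+\kappa Vz=\frac{kz}{8r^3}R_l,
\end{equation}
where $f_j=[s_j^2(1-ks_j^2)]^{-3/2}$ and
$$
R_l=2\sum_j m_{l+j}f_js_j^2,\qquad T_l=\sum_j m_{l+j}f_j\sin2\varphi_j .
$$
The average of \eqref{red} over $l$ is the equation for $n$ masses equal to
$c_0$. Since $z=0$ exactly when $k=1$, the $n$ equations \eqref{red} coincide
with their average if and only if $T_l$ and $(1-k)R_l$ are independent of $l$.
The addition formula for the sine gives
\begin{equation}\label{pm}
\begin{aligned}
S_p-S_{p-1}&=2\sum_jf_js_j^2\cos2p\varphi_j,\\
S_p+S_{p-1}&=\sum_jf_j\sin2\varphi_j\sin2p\varphi_j.
\end{aligned}
\end{equation}
Inserting the expansion of $m_{l+j}$ and pairing $j$ with $n-j$, we obtain
$$
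R_l=\sum_{p=0}^{n-1}c_p(S_p-S_{p-1})\zeta^{pl},\qquad
T_l=i\sum_{p=0}^{n-1}c_p(S_p+S_{p-1})\zeta^{pl}.
$$
Independence of $l$ is therefore equivalent to \eqref{cond}.
\end{proof}

\noindent{\it Remark}. On the equator, the sum in the first condition reduces
to one with $k=0$. Indeed, for $k=1$ and $n$ odd we have
$f_j=8/|\sin2\varphi_j|^3$, and doubling permutes the angles $\varphi_j$ modulo
$\pi$. As $D_\nu$ has period $\pi$, formula \eqref{pm} yields
\begin{equation}\label{equator}
S_{2\nu+1}(1)+S_{2\nu}(1)
=8\sum_j\frac{D_\nu(2\varphi_j)}{|\sin2\varphi_j|}=8S_\nu(0).
\end{equation}

\section{Polygons of equal masses}

In this section we prove the two directions of the main result, starting with
existence, which is a matter of symmetry.

\begin{theorem}\label{direct}
Let $n\ge3$ and $\kappa\ne0$, and let all masses equal $m$. Any non-singular
initial positions and tangent velocities of the form $\q_l=(\zeta^lw,z)$,
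$\dot\q_l=(\zeta^l\dot w,\dot z)$ generate a regular homographic orbit. For
each such initial position, the velocities can be chosen to give a relative
equilibrium.
\end{theorem}

\begin{proof}
Rotating by $2\pi/n$ about the $z$ axis and shifting the labels by one maps
solutions to solutions and fixes these initial data. By uniqueness it fixes the
solution, which therefore keeps the form \eqref{form}. Moreover, $R_l=2mS_0>0$
and $T_l=0$, so $w=w(0)e^{i\Omega t}$ and constant $z$ solve \eqref{red} when
$\Omega^2=mS_0/(4r^3)$.
\end{proof}

The converse rests on the following fact.

\begin{lemma}\label{sign}
Let $0\le p\le N-1$.
\begin{enumerate}
\item[(a)] $S_p(k)>0$ if $k\le0$, and also if $p$ is even and $k<1$.
\item[(b)] If $p$ is odd, $S_p$ has at most one zero in $(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the vectors of $\mathbb R^N$
$$
d_j=\big(D_p(\varphi_j)\big)_{p=0}^{N-1},\qquad
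G(u)=\sum_j\frac{d_j}{(1-us_j^2)^2},\quad u<1.
$$
The formula $\int_0^\infty(A+s^2y^2)^{-2}dy=\pi/(4sA^{3/2})$, with $s=s_j$,
$A=1-ks_j^2$, and $u=k-y^2$, gives
\begin{equation}\label{int}
S_p(k)=\frac2\pi\int_{-\infty}^k\frac{G_p(u)}{\sqrt{k-u}}\,du .
\end{equation}
To find the sign of $G_p$, define a linear map $L$ of $\mathbb R^N$ by
$$
(Lx)_p=\tfrac14(2x_p-x_{p-1}-x_{p+1}),\qquad 0\le p\le N-1,
$$
with the boundary values dictated by \eqref{sym}: $x_{-1}=-x_0$, and $x_N=0$
for odd $n$, $x_N=-x_{N-1}$ for even $n$. The identity
$D_{p-1}+D_{p+1}=2D_p\cos2\varphi$ shows that $Ld_j=s_j^2d_j$. Hence
\begin{equation}\label{res}
(I-uL)^2G(u)=v,\qquad\text{where } v=\sum_jd_j .
\end{equation}
Since $D_p(\varphi)=1+2\sum_{h=1}^p\cos2h\varphi$ and
$\sum_j\cos2h\varphi_j=-1$ for $0<h<n$, we have
$$
v_p=n-1-2p>0,\qquad\text{and so}\qquad Lv=(n/2,0,\dots,0).
$$

Suppose that $u\le0$. If all components of $(I-uL)x$ are positive, then so are
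those of $x$. Otherwise the smallest component $x_p$ is $\le0$, so it does not
exceed $x_{p-1}$ or $x_{p+1}$, boundary values included. This gives
$(Lx)_p\le0$ and $x_p-u(Lx)_p\le0$, a contradiction. Applying this principle
twice to \eqref{res}, we get $G_p(u)>0$ for every $p$.

Suppose that $0\le u<1$. Expanding $(1-us_j^2)^{-2}$ in powers of $u$, we find
$$
G(u)=v+\sum_{h\ge1}(h+1)\,u^hL^hv .
$$
The vector $x=Lv$ satisfies $(-1)^px_p\ge0$ for all $p$. The map $L$ preserves
this property, because the boundary values continue the alternation of signs.
So, on $[0,1)$, we have $G_p\ge v_p>0$ for even $p$, while $G_p$ is
non-increasing for odd $p$.

Part (a) now follows from \eqref{int}. For (b), take $0<k<1$ and split
\eqref{int} at $u=0$:
$$
\frac{\pi S_p(k)}{2\sqrt k}
=\int_{-\infty}^0\frac{G_p(u)}{\sqrt{k(k-u)}}\,du
+\int_0^1\frac{G_p(ky)}{\sqrt{1-y}}\,dy .
$$
The first term is strictly decreasing in $k$, and for odd $p$ the second is
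non-increasing. Their sum thus vanishes at most once.
\end{proof}

Notice that $N$ is even exactly when $n\equiv0$ or $1\pmod4$. For these $n$ we
denote by $k_n$ the zero of $S_{N-1}$ in $(0,1)$. It is unique by the lemma.
Its existence, which the next proof does not need, is shown in Section 6.

\begin{theorem}\label{converse}
Let $n\ge3$ and $\kappa\ne0$. If $m_1,\dots,m_n>0$ form a regular homographic
orbit, then $m_1=\dots=m_n$, unless
\begin{equation}\label{exc}
\kappa>0,\qquad n\equiv0\text{ or }1\ (\mathrm{mod}\ 4),\qquad
\kappa r(t)^2=k_n\ \text{ for all } t .
\end{equation}
In case \eqref{exc} we still have $c_1=\dots=c_{N-1}=0$.
\end{theorem}

\begin{proof}
Assume that $c_p\ne0$ for some $p$ with $1\le p\le N$, so that also
$c_{n-p}\ne0$, and fix any instant.

If $k=1$, then $n$ is odd, so one of $p$ and $n-p$ equals $2\nu+1$ with
$0\le\nu\le N-1$. Then \eqref{cond} and \eqref{equator} give $S_\nu(0)=0$,
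contrary to Lemma \ref{sign}(a).

Hence $k<1$, and \eqref{cond} gives $S_{p-1}(k)=S_p(k)=0$. One of these two
indices is even, so Lemma \ref{sign}(a) rules out $p\le N-1$. Thus $p=N$ and
$S_{N-1}(k)=0$. By the lemma again, $k>0$, $N-1$ is odd, and $k=k_n$. As the
instant was arbitrary, \eqref{exc} holds.
\end{proof}

\noindent{\it Remark}. In particular, the statement of \cite{Di} holds without
exception in the hyperbolic plane, and on the sphere when $n\equiv2$ or
$3\pmod4$. For every $n$, it holds for all orbits that change size or meet the
equator.

\section{Polygons of unequal masses}

It remains to show that Theorem \ref{converse} cannot be improved.

\begin{theorem}\label{sharp}
Let $\kappa>0$ and $n\ge4$, with $n\equiv0$ or $1\pmod4$. Then $k_n$ exists.
Positive masses form a regular homographic orbit with $\kappa r^2\equiv k_n$ if
and only if
\begin{equation}\label{masses}
m_l=m+\varepsilon\cos\Big(\frac{2\pi Nl}{n}+\beta\Big),\qquad l=1,\dots,n,
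\end{equation}
for some real numbers $m$, $\varepsilon$, and $\beta$.
\end{theorem}

\begin{proof}
Here $N$ is even, and $S_{N-1}(0)>0$ by Lemma \ref{sign}. For even $n$, the
term $j=N$ of $S_{N-1}(k)$ is $-(1-k)^{-3/2}$ and the other terms stay bounded,
so $S_{N-1}(k)\to-\infty$ as $k\to1$. For odd $n$, \eqref{sym} gives $S_N=0$
and $S_{N+1}=-S_{N-1}$, so \eqref{equator} with $\nu=N/2$ yields
$S_{N-1}(1)=-8S_{N/2}(0)<0$. In both cases $S_{N-1}$ has a zero in $(0,1)$.

Formula \eqref{masses} says precisely that $c_1=\dots=c_{N-1}=0$, so it is
necessary by Theorem \ref{converse}. Conversely, for such masses only $p=N$ and
$p=n-N$ need to be checked in \eqref{cond}. By \eqref{sym}, each of the sums
involved is $0$ or $\pm S_{N-1}$, and so vanishes at $k_n$. By Criterion
\ref{crit}, the relative equilibrium that Theorem \ref{direct} provides at this
radius for $n$ masses equal to $m$ is also a solution for the masses
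\eqref{masses}.
\end{proof}

\noindent{\it Remark}. When $4$ divides $n$, formula \eqref{masses} means that
two arbitrary masses alternate around the polygon. For $n=4$ and $n=5$, we have
$S_1=\sum_jf_js_j^2D_1(\varphi_j)$ and $\sum_js_j^2D_1(\varphi_j)=(Lv)_1=0$.
So $S_1$ vanishes when $f_1=f_2$, that is, when $k(s_1^2+s_2^2)=1$. This gives
$k_4=2/3$, the face of the cube in Section 3, and $k_5=4/5$, the pentagon
formed by the neighbours of a vertex of an inscribed regular icosahedron.

\end{document}
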